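\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{step}{Step}
\newtheorem{stp}{Step}
\newtheorem{definition}{Definition}
\renewcommand{\thedefinition}{}
\newcommand\ux{{\underline{x}}}
\newcommand\ue{{\underline{e}}}
\newcommand\PP{\mathbb{P}^1}
\newcommand\C{\mathbb{C}}
\newcommand\EE{\mathbb{E}}
\newcommand\cT{\mathcal{T}}
\newcommand\cD{\mathcal{D}}
\newcommand\cA{\mathcal{A}}
\newcommand\age{\mathop{\mathrm{age}}\nolimits}
\newcommand\Ind{\mathop{\mathrm{Ind}}\nolimits}
\newcommand\pf{\noindent{\rm Proof.\ \ }}
\newcommand\eop{{\hfill$\Box$\vskip 2ex}}

\begin{document}
\title{Shimura Varieties Filled by Galois Covers of the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
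We show that if a positive-dimensional family of Galois covers of the projective line fills the Shimura variety determined by its Galois group, then its genus is at most $91$. It follows that the list of such families found by Frediani, Ghigi and Penegini is complete.
\end{abstract}

\section*{Introduction}

Let $X$ be a compact Riemann surface of genus $g$, and let $X\to\PP$ be a Galois cover with group $G$ and $r\ge3$ branch points. Moving the branch points produces a family of covers of dimension $r-3$. The Jacobians of these covers all carry an action of $G$. They therefore lie in a special (or Shimura) subvariety of the moduli space $\cA_g$ of principally polarized abelian varieties, whose dimension is
$$N=\dim\big(S^2H^0(X,K_X)\big)^G .$$
One always has $N\ge r-3$. If
\begin{equation}
N=r-3, \tag{$*$}
\end{equation}
then the Jacobians are dense in this special subvariety \cite{FGP}. When $r\geq4$ and $g\ge2$, the family then contains infinitely many curves whose Jacobians have complex multiplication.

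The interest of $(*)$ comes from the conjecture of Coleman and Oort \cite{MO}. It predicts that, for large $g$, no special subvariety of positive dimension lies generically in the locus of Jacobians. Condition $(*)$ is the standard source of counterexamples in small genus, and it is natural to ask whether it yields any beyond those already found.

Here is what has been established. Examples with $G$ cyclic were given by de Jong and Noot \cite{dJN} and by Rohde \cite{Ro}, and Moonen \cite{Mo} proved that there are exactly twenty special families of cyclic covers. Moonen and Oort \cite{MO} added examples with $G$ abelian, and Mohajer and Zuo \cite{MZ} settled the case of abelian covers with $r=4$. Frediani, Ghigi and Penegini \cite{FGP} allowed arbitrary $G$ and listed all solutions of $(*)$ with $r\ge4$ and $g\le9$. Every one of them has $g\le7$. Conti, Ghigi and Pignatelli \cite{CGP} showed by a computer search that nothing new appears for $g\le100$. For covers of a curve of positive genus, the analogous condition holds for just six families, by \cite{FPP} and \cite{FGS}. This leaves covers of $\PP$ of genus greater than $100$, with $G$ and $r$ arbitrary.

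We have two main results. Theorem~\ref{main} shows that $(*)$ has no solution in this remaining range when $r\ge4$, and so completes the classification. Theorem~\ref{growth} is less precise, but it also applies when $r=3$. It shows that $N$ is at least a fixed multiple of $|G|$ unless $G$ is nearly abelian. Condition $(*)$ is sufficient for a family to be special but is not known to be necessary, and we make no claim about families that fail it.

Our counting scheme for Theorem~\ref{growth} is borrowed from Frohardt, Guralnick and Magaard \cite{FGM}, whose work continues \cite{GT} and \cite{FM}. To estimate the genus of a permutation action, they translate a generating tuple into a tuple for a subgroup, made up of conjugates of powers of the generators. They apply Scott's inequality \cite{Sc} to the new tuple, obtain bounds for the fixed points of those powers, and insert the bounds in the Riemann--Hurwitz formula. We use the Chevalley--Weil formula, which refines Scott's inequality. For Theorem~\ref{main} we apply it to a cyclic subgroup (Lemma~\ref{translate}). For Theorem~\ref{growth} we divide according to whether the powers with large fixed point ratio have a spherical signature, as in \cite{FGM}.

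The cyclic subgroup is found geometrically. A family satisfying $(*)$ must, with few exceptions, meet the hyperelliptic locus or the locus of reducible curves of compact type. The idea of exploiting these two loci goes back to Hain \cite{Ha}, de Jong and Zhang \cite{dJZ} and M\"oller \cite{Moe}.

\section{Statement of Results}

\begin{definition}
A {\em normalized generating $r$-tuple\/} for the finite group $G$ is a tuple $\ux=(x_1,\dots,x_r)$ of nonidentity elements that generate $G$ and have product $1$.

For each position of $r$ branch points on $\PP$, such a tuple determines a Galois cover $X\to\PP$ with local monodromies $x_i$. We write $g(\ux)$ for the genus of $X$, and set
$$W(\ux)=H^0(X,K_X),\qquad N(\ux)=\dim\big(S^2W(\ux)\big)^G .$$
We say that $\ux$ {\em satisfies\/} $(*)$ if $N(\ux)=r-3$.
\end{definition}

The $G$-module $W(\ux)$ does not depend on the position of the branch points. It is also unchanged if $\ux$ is replaced by a braid equivalent tuple, that is, by the tuple attached to another choice of standard loops.

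\begin{thm}\label{main}
If $\ux$ is a normalized generating $r$-tuple that satisfies $(*)$ and $r\ge4$, then $g(\ux)\le91$.
\end{thm}

The proof needs no computer calculation. The main theorem of \cite{CGP}, which does, says that a family with $r\geq4$ and $2\le g\le100$ satisfies $(*)$ only if it is listed in \cite{FGP}. Together they give the classification.

\begin{cor}
The positive-dimensional families of Galois covers of $\PP$ of genus $g\ge2$ that satisfy $(*)$ are those listed in \cite{FGP}. In particular they are finite in number and have $g\le7$.
\end{cor}

\begin{definition}
The tuple $\ux$ has a {\em cyclic tail\/} if, after it is replaced by a braid equivalent tuple, there is an integer $a$ with $2\le a\le r-2$ such that
$$x_1,\dots,x_a\in\langle x_1x_2\cdots x_a\rangle .$$
It has {\em hyperelliptic type\/} if $g(\ux)\ge2$ and, for some position of the branch points, $X$ is hyperelliptic with hyperelliptic involution not in $G$.
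\end{definition}

Theorem~\ref{main} is an immediate consequence of the next three statements. In each of them $\ux$ is a normalized generating $r$-tuple that satisfies $(*)$, and $r\ge4$.

\begin{thm}\label{tail}
If $\ux$ has a cyclic tail, then $g(\ux)\le91$.
\end{thm}

\begin{thm}\label{hyper}
If $\ux$ has hyperelliptic type, then $g(\ux)\le26$.
\end{thm}

\begin{thm}\label{dichotomy}
If $g(\ux)\ge6$, then $\ux$ has a cyclic tail or has hyperelliptic type.
\end{thm}

When $r=3$, condition $(*)$ is Streit's criterion for complex multiplication \cite{St}. It then has infinitely many solutions, for instance the curves $w^2=z^{2g+1}-1$ with $G$ cyclic of order $2g+1$. The next result shows that all solutions are close to being abelian.

\begin{thm}\label{growth}
For each $\delta$ with $0<\delta<1/(2\cdot84^2)$ there is a constant $c$ with the following property. If $\ux$ is a normalized generating tuple for $G$, then $N(\ux)\ge\delta|G|$ or $G$ has an abelian subgroup of index at most $c$.
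\end{thm}

Theorems~\ref{main} and~\ref{growth} together give an analogue of the Guralnick--Thompson conjecture: only finitely many nonabelian simple groups are composition factors of groups with a tuple satisfying $(*)$.

\section{Proof of Theorem~\ref{tail}}

\subsection{Notation and preliminary results}

Let a finite group $H$ act faithfully on a compact Riemann surface $Y$. The {\em local monodromy\/} at a point with stabilizer of order $e$ is the element of the stabilizer that rotates the tangent line through $2\pi/e$. An element $y$ acts on differentials by $(y^{-1})^*$. If $y$ has eigenvalues $\exp(2\pi i\alpha_j)$ on a $\C H$-module $V$, with $0\le\alpha_j<1$, set $\age_V(y)=\sum\alpha_j$.

\begin{fact}[Chevalley--Weil \cite{CW}]\label{CW}
Suppose $Y/H$ has genus $h$, and let $z_1,\dots,z_s$ be local monodromies, one over each branch point. For every $\C H$-module $V$,
$$\dim\mathrm{Hom}_H\big(V,H^0(Y,K_Y)\big)=(h-1)\dim V+\sum_j\age_V(z_j)+\dim V^H .$$
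\end{fact}

Note that $\age_V(y)+\age_V(y^{-1})=\dim[V,y]$. When $h=0$, adding the formulas for $V$ and its dual therefore gives Scott's inequality.

A positive integer $k$ is a {\em gap\/} at $P\in Y$ if some holomorphic differential vanishes at $P$ to order exactly $k-1$. The following statements are classical; see \cite{FK}. The third is due to Lewittes, and the fourth to Wiman.

\begin{fact}\label{gaps}
Suppose $Y$ has genus $u\ge1$.
\begin{enumerate}
\item There are $u$ gaps at $P$, one of them is $1$, and the nongaps are closed under addition. If $b$ and $b'$ are coprime nongaps, then $u\le(b-1)(b'-1)/2$.
\item If $2$ is a nongap, then the gaps are $1,3,\dots,2u-1$.
\item If $H$ fixes $P$ and acts on the cotangent line by the character $\psi$, then $H^0(Y,K_Y)\cong\bigoplus\psi^k$, where $k$ runs over the gaps at $P$.
\item If $H$ fixes $P$, then $H$ is cyclic of order at most $4u+2$.
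\end{enumerate}
\end{fact}

\begin{fact}\label{torelli}
Every normalized generating $r$-tuple $\ux$ has $N(\ux)\ge r-3$.
\end{fact}

\pf
For genus at least $2$ this follows from Torelli's theorem. In genus $0$ we have $r\le3$. In genus $1$ we have $r\le4$, and if $r=4$ then every $x_i$ acts on $W(\ux)$ as $-1$, so $N(\ux)=1$.
\eop

\subsection{A bound from the translated tuple}

Suppose $C\le G$ and $Y\to\PP$ is a Galois cover with group $G$. The local monodromies of $Y\to Y/C$ are conjugates of powers of those of $Y\to\PP$. They form the translate of the original tuple to $C$. We apply Fact~\ref{CW} to this translate.

\begin{lemma}\label{translate}
Let the cyclic group $C$ of order $m\ge2$ act faithfully on $Y$ and fix the point $P$. Assume that the character $\psi$ of $C$ on the cotangent line at $P$ occurs exactly once in $H^0(Y,K_Y)$. Then
\begin{enumerate}
\item at most $m+2$ points of $Y$ are fixed by some nonidentity element of $C$;
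\item the genus of $Y$ is at most $\max(m,\,m(m-1)/2)$.
\end{enumerate}
\end{lemma}

\pf
Let $h$ be the genus of $Y/C$. Let $z_0$ be the local monodromy at $P$, and let $z_1,\dots,z_s$, of orders $e_1,\dots,e_s$, be those over the other branch points. We have $\age_\psi(z_0)=1-1/m$. Since $\psi$ is faithful, $\age_\psi(z_j)\ge1/e_j$. Fact~\ref{CW} gives
$$1\ \ge\ (h-1)+\Big(1-\frac1m\Big)+\sum_{j=1}^s\frac1{e_j},$$
so that
$$s\ \le\ \sum_{j=1}^s\frac m{e_j}\ \le\ m(1-h)+1 .$$
The middle term counts the points other than $P$ with nontrivial stabilizer. This proves the first statement and shows that $h\le1$.

If $Y$ has genus $u$, the Riemann--Hurwitz formula gives
$$2u-2\le m(2h-2)+(s+1)(m-1).$$
Hence $u\le m(m-1)/2$ when $h=0$, and $u\le m$ when $h=1$.
\eop

\subsection{Initial reductions}

Assume the hypotheses of Theorem~\ref{tail}. Set $\gamma=x_1\cdots x_a$, $C=\langle\gamma\rangle$ and $m=|C|$. Since $1\ne x_1\in C$, we have $m\ge2$. Then
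$$\ux'=(x_1,\dots,x_a,\gamma^{-1}),\qquad \ux''=(\gamma,x_{a+1},\dots,x_r)$$
are normalized generating tuples for $C$ and for $G$ respectively, each of length at least $3$. Let $X'$ and $X''$ be corresponding covers. Write $g',g''$ for their genera and $W',W''$ for their spaces of holomorphic differentials. A cyclic group acting on the sphere has only two branch points, so $g'\ge1$.

Choose $P'\in X'$ with local monodromy $\gamma^{-1}$ and $P''\in X''$ with local monodromy $\gamma$. Both points have stabilizer $C$. If $C$ acts by $\psi$ on the cotangent line at $P''$, then it acts by $\psi^{-1}$ on the cotangent line at $P'$.

Let $D$ be the $G$-orbit of $P''$, so that $|D|=|G|/m$. Write
$$\Ind_C^GW'=\bigoplus_{p\in D}W'_p,$$
where $G$ permutes the summands as it permutes $D$.

\begin{definition}
Let $\kappa$ be the number of pairs $(k',k'')$ such that $k'$ is a gap at $P'$, $k''$ is a gap at $P''$, and $k'\equiv k''\pmod m$.

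Let $\tau$ be the dimension of the space of $G$-invariants in $\bigoplus W'_p\cdot W'_q\subseteq S^2(\Ind_C^GW')$, where the sum is over the $2$-element subsets $\{p,q\}$ of $D$.
\end{definition}

\begin{lemma}\label{cut}
We have $g(\ux)=g''+|D|g'$ and $\kappa+\tau\le1$.
\end{lemma}

\pf
For every $\C G$-module $V$ we have
$$\age_V(\gamma)+\age_V(\gamma^{-1})+\dim V^C=\dim V .$$
Apply Fact~\ref{CW} to the three tuples $\ux,\ux',\ux''$, and use Frobenius reciprocity. This yields
$$W(\ux)\cong W''\oplus\Ind_C^GW' ,$$
and the first statement follows. Taking invariants in the symmetric square, we get
$$N(\ux)=N(\ux'')+\dim(W'\otimes W'')^C+N(\ux')+\tau .$$
The second term equals $\kappa$, by Fact~\ref{gaps}(3). By Fact~\ref{torelli},
$$N(\ux')+N(\ux'')\ge(a-2)+(r-a-2)=r-4 .$$
Since $N(\ux)=r-3$, the inequality follows.
\eop

Call a $2$-element subset $\{p,q\}$ of $D$ {\em free\/} if no nonidentity element of $G$ fixes both $p$ and $q$.

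\begin{lemma}\label{free}
Each $G$-orbit of free pairs contributes at least $g'(g'+1)/2$ to $\tau$.
\end{lemma}

\pf
The contribution of the orbit of $\{p,q\}$ is the dimension of $(W'_p\cdot W'_q)^J$, where $J$ is the setwise stabilizer of the pair. If $J=1$, this is $g'^2$. Otherwise $J$ is generated by an involution $s$ that interchanges $p$ and $q$. The elements $w\cdot sw$ with $w\in W'_p$ are then invariant, and they span a copy of $S^2W'_p$.
\eop

\subsection{Completion of the Proof}

\begin{prop}\label{rational}
If $g''=0$, then $g(\ux)\le14$.
\end{prop}

\pf
The group $G$ acts on the sphere $X''$ with at least three branch points. So $G$ is not cyclic, and $|D|\ge2$.

Suppose $|D|=2$. An element $s\notin C$ interchanges the two fixed points of $C$, so it is an involution that inverts $C$. For every eigenvector $w$ of $C$ in $W'_{P''}$, the product $w\cdot sw$ is $G$-invariant. Thus $g'\le\tau\le1$, and $g(\ux)=2$.

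Suppose $|D|\ge3$. The nonidentity elements of a point stabilizer all have the same two fixed points. Hence there are at least $|D|(|D|-2)/2$ free pairs. By Lemmas~\ref{cut} and~\ref{free}, they form a single orbit and $g'=1$. Therefore $m\le6$ and $|D|(|D|-2)/2\le|G|=m|D|$. It follows that $g(\ux)=|D|\le2m+2\le14$.
\eop

Assume from now on that $g''\ge1$. Then $1$ is a gap at both $P'$ and $P''$, so Lemma~\ref{cut} gives $\kappa=1$ and $\tau=0$. In other words,
\begin{equation}\label{congruent}
\text{$(1,1)$ is the only pair of gaps at $P'$ and $P''$ congruent modulo $m$.}
\end{equation}
By Fact~\ref{gaps}(3), the hypothesis of Lemma~\ref{translate} holds both for $(X',P')$ and for $(X'',P'')$. By Lemma~\ref{free} there are no free pairs, so every point of $D$ is fixed by a nonidentity element of $C$. Consequently
\begin{equation}\label{Dbound}
|D|\le m+2 .
\end{equation}

\begin{prop}\label{elliptic}
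If $g'=1$ or $g''=1$, then $g(\ux)\le91$.
\end{prop}

\pf
Here $m\le6$, so $g',g''\le15$ by Lemma~\ref{translate}. If $g'=1$, then $g(\ux)\le15+8$ by (\ref{Dbound}).

Suppose $g''=1$, and take $P''$ as the origin of $X''$. A point fixed by a nonidentity element of $C$ is one of the $4$ points fixed by an element of order $2$, or one of the $3$ points fixed by an element of order $3$. Both sets contain the origin, so $|D|\le6$. Thus $g(\ux)\le1+6\cdot15=91$.
\eop

\begin{prop}\label{general}
If $g'\ge2$ and $g''\ge2$, then $g(\ux)\le89$.
\end{prop}

\pf
By (\ref{congruent}), the integer $2$ is a nongap for one of the two pointed curves. Call this curve $Y$, call the other one $Z$, and let $u$ and $v$ be their genera. The gaps of $Y$ are $1,3,\dots,2u-1$. So $3$ is a nongap of $Z$ by (\ref{congruent}), and since $v\ge2$, both $1$ and $2$ are gaps of $Z$. By (\ref{congruent}) again, whichever of $m+1$ and $m+2$ is odd is a nongap of $Y$. Hence
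$$u\le(m+1)/2 .$$

Suppose $u=2$. Then $m\le10$. The integers $3$, $m+1$ and $m+3$ are nongaps of $Z$, and one of the last two is prime to $3$. Fact~\ref{gaps}(1) gives $v\le m+2\le12$. If $X'=Y$, then $g(\ux)\le12+12\cdot2$ by (\ref{Dbound}). If $X''=Y$, then $D$ consists of Weierstrass points of a curve of genus $2$. So $|D|\le6$ and $g(\ux)\le2+6\cdot12=74$.

Suppose $u\ge3$. Then $3$ and $5$ are nongaps of $Z$, so $v\le4$. It follows that $m\le18$ and $u\le9$. If $X'=Z$, then $g(\ux)\le9+20\cdot4=89$ by (\ref{Dbound}).

It remains to treat $X'=Y$, where $g(\ux)\le4+|D|u$. If $m\le12$, this is at most $4+14\cdot6=88$. If $m\ge13$, then $\ux''$ has genus at least $2$ and has an entry of order at least $13$. The Riemann--Hurwitz formula gives
$$6\ \ge\ 2g''-2\ \ge\ |G|\Big(1-\frac12-\frac13-\frac1{13}\Big).$$
Thus $|G|\le66$, $|D|\le5$, and $g(\ux)\le4+5\cdot9=49$.
\eop

Propositions~\ref{rational}, \ref{elliptic} and~\ref{general} establish Theorem~\ref{tail}.

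\section{Proof of Theorem~\ref{hyper}}

Let $X$ be a hyperelliptic member of the family whose hyperelliptic involution $\iota$ is not in $G$, and set $g=g(\ux)$. Then $G$ acts faithfully on the sphere $X/\langle\iota\rangle$. So $G$ is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$. The points of the sphere with nontrivial stabilizer form at most three orbits, and their preimages in $X$ form at most six. Hence $r\le6$ and
\begin{equation}\label{Nsmall}
N(\ux)=r-3\le3 .
\end{equation}

Let $y\in G$ have order $n>1$. Write $X$ as $w^2=f(z)$, where the coordinate $z$ is chosen so that $y$ fixes $0$ and $\infty$. The differentials $\omega_j=z^j\,dz/w$, for $0\le j<g$, form a basis of $W(\ux)$. We have
\begin{equation}\label{weights}
y\omega_j=\zeta^{\,b+j}\omega_j
\end{equation}
for some integer $b$ and some primitive $n$-th root of unity $\zeta$.

\begin{lemma}
If $G$ is $A_4$, $S_4$ or $A_5$, then $g\le26$.
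\end{lemma}

\pf
Let $\theta$ be the character of $W(\ux)$. Every $y\ne1$ has order at most $5$, so $|\theta(y)|\le2$ by (\ref{weights}). Therefore
$$N(\ux)=\frac1{2|G|}\sum_{y\in G}\big(\theta(y)^2+\theta(y^2)\big)\ \ge\ \frac{g^2-6|G|}{2|G|}\ \ge\ \frac{g^2}{120}-3 .$$
Now (\ref{Nsmall}) gives $g^2\le720$.
\eop

\begin{lemma}
If $G$ is cyclic or dihedral, then $g\le13$.
\end{lemma}

\pf
Let $y$ generate $G$ in the cyclic case, and a cyclic subgroup of index $2$ in the dihedral case. Apart from $0$ and $\infty$, the $2g+2$ branch points of $X\to X/\langle\iota\rangle$ form $k\ge1$ orbits of length $n$ under $y$.

Suppose $k=1$. The double cover $X/\langle y\rangle\to X/\langle y,\iota\rangle$ then has exactly one branch point away from the images of $0$ and $\infty$. By parity it is branched over exactly one of these two images. So $X/\langle y\rangle$ is a sphere, over which $X$ has at most three branch points. Thus $y$ fixes no nonzero holomorphic quadratic differential. This is impossible, because $H^0(X,K_X^2)^G$ has dimension $r-3>0$. Therefore $k\ge2$ and $n\le g+1$.

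By (\ref{weights}), the product $\omega_j\omega_l\in S^2W(\ux)$ is fixed by $y$ when $j+l\equiv-2b\pmod n$. Choose $t\equiv-2b\pmod n$ with $|t-(g-1)|\le n/2$. The number of products $\omega_j\omega_l$ with $j\le l$ and $j+l=t$ is at least
$$\frac{g-|t-(g-1)|}2\ \ge\ \frac{g-1}4 .$$

If $G$ is cyclic, these products are independent invariants. If $G$ is dihedral, take $s\notin\langle y\rangle$. This involution interchanges $0$ and $\infty$, so $s\omega_j$ is a multiple of $\omega_{g-1-j}$. When $t=g-1$, each of our products is a multiple of some $\omega_j\cdot s\omega_j$, and so is invariant. When $t\ne g-1$, the elements $\omega_j\omega_l+s(\omega_j\omega_l)$ are independent invariants.

In every case $N(\ux)\ge(g-1)/4$, and (\ref{Nsmall}) gives $g\le13$.
\eop

The two lemmas prove Theorem~\ref{hyper}.

\section{Proof of Theorem~\ref{dichotomy}}

Assume that $\ux$ satisfies $(*)$, that $r\ge4$ and $g=g(\ux)\ge6$, and that $\ux$ has neither a cyclic tail nor hyperelliptic type.

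Let $\cT$ be the Teichm\"uller space of the sphere with $r$ marked points. We identify it with the fixed locus of $G$ in the Teichm\"uller space of genus $g$. Let $\cD$ be the fixed locus of $G$ in the Siegel space, and let $\Pi:\cT\to\cD$ be the period map.

The Siegel space can be realized as the ball of symmetric matrices of operator norm less than $1$, centred at any given point of $\cD$. In this realization $G$ acts linearly, so $\cD$ is the intersection of the ball with a linear subspace. Thus $\cD$ is a contractible Hermitian symmetric domain of dimension $N(\ux)=r-3$.

\begin{step}
$\Pi$ is a local biholomorphism.
\end{step}

\pf
The codifferential of $\Pi$ at $X$ is the multiplication map
$$\big(S^2H^0(X,K_X)\big)^G\longrightarrow H^0(X,K_X^2)^G .$$
If $X$ is not hyperelliptic, this map is onto by Noether's theorem. If $X$ is hyperelliptic, then the image of $S^2H^0(X,K_X)$ is $H^0(X,K_X^2)^\iota$. Since $\iota\in G$ by assumption, the map is again onto. Both spaces have dimension $r-3$.
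\eop

\begin{step}\label{nonsep}
Let $c$ be a simple closed curve on the marked sphere with at least two marked points on each side. Some component of its preimage in $X$ is nonseparating.
\end{step}

\pf
Choose standard loops so that $c$ encloses the first $a$ marked points, and let $(x_1,\dots,x_r)$ be the resulting tuple. Set
$$\gamma=x_1\cdots x_a,\qquad G_1=\langle x_1,\dots,x_a\rangle,\qquad G_2=\langle x_{a+1},\dots,x_r\rangle .$$
The dual graph of the preimage of $c$ has edge set $G/\langle\gamma\rangle$ and vertex set $G/G_1\sqcup G/G_2$. Its valencies are $|G_1:\langle\gamma\rangle|$ and $|G_2:\langle\gamma\rangle|$. Since $\ux$ has no cyclic tail, both are at least $2$. So the graph contains a cycle, and an edge of the cycle is a nonseparating component.
\eop

\begin{step}
$\Pi$ is a biholomorphism.
\end{step}

\pf
Pull back the invariant metric of $\cD$ to $\cT$. We claim that the resulting metric is complete. Consider a path in $\cT$ of finite length in this metric. Its image in $\cD$ is relatively compact. So the Hodge norms of the nonzero classes in $H_1(X,\mathbb Z)$ are bounded below along the path.

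Let $c$ be as in Step~\ref{nonsep}. An annulus of modulus $M$ with core $c$, avoiding the marked points, lifts to annuli of modulus at least $M/|G|$. One of these has a nonseparating core. The squared Hodge norm of its class is at most its extremal length, hence at most $|G|/M$. Thus $M$ is bounded along the path, uniformly in $c$.

Let $\Gamma$ be the group of mapping classes of the marked sphere that lift to $X$; it has finite index. By Mumford's compactness criterion, the path stays in a subset of $\cT$ that is compact modulo $\Gamma$. Our metric and the Teichm\"uller metric are both $\Gamma$-invariant, so they are comparable on this subset. The path therefore has finite Teichm\"uller length, and it converges. This proves the claim.

A local isometry from a complete manifold to a connected one is a covering map. Since $\cD$ is simply connected, $\Pi$ is bijective.
\eop

\begin{step}
Conclusion.
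\end{step}

For $r\ge5$, the group of biholomorphisms of $\cT$ is discrete, by the theorem of Royden in the form given by Earle and Kra \cite{EK}. Since $\cD$ is homogeneous, we must have $r=4$.

Fix $X\in\cT$, and let $q$ span $H^0(X,K_X^2)^G$. The Beltrami differentials $t\bar q/|q|$ identify the disc $|t|<1$ with $\cT$. Realize the Siegel space as a ball centred at $\Pi(X)$. By the Ahlfors--Rauch formula, the derivative of $\Pi$ at $t=0$ is the symmetric form
$$B(\alpha,\beta)=\int_X\alpha\beta\,\frac{\bar q}{|q|}$$
on $H^0(X,K_X)$, where this space has the norm $\|\alpha\|^2=\int_X|\alpha|^2$.

Now $\cD$ is the intersection of the ball with a line, and $\Pi$ is a biholomorphism from the unit disc to $\cD$ that takes $0$ to the centre. By Schwarz's lemma, $B$ has operator norm $1$. So $|B(\alpha,\alpha)|=\|\alpha\|^2$ for some $\alpha\ne0$. This equality forces $\alpha^2/q$ to have constant argument, and hence to be constant.

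Thus $\cT$ is the Teichm\"uller disc of the holomorphic $1$-form $\alpha$. It covers an algebraic curve in the moduli space, namely the image of our family, which is therefore a Teichm\"uller curve. By $(*)$ this curve is also a Shimura curve. M\"oller \cite{Moe} proved that for $g\ge6$ no curve in $\mathcal M_g$ is both. This contradiction proves Theorem~\ref{dichotomy}, and with it Theorem~\ref{main}.

\section{Proof of Theorem~\ref{growth}}

Choose an irreducible character $\chi$ of $G$ at random, with probability $\chi(1)^2/|G|$, and write $\EE$ for the expectation. For a function $u$ on $\mathbb R/\mathbb Z$ and an element $y\in G$, let $u[y]$ be the mean value of $u(\alpha)$ over the eigenvalues $\exp(2\pi i\alpha)$ of $y$ in the representation affording $\chi$. Let $\ell(t)$ be the distance from $t$ to the nearest integer.

We use two identities. By column orthogonality,
\begin{equation}\label{ratio}
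\EE\,\big|\chi(y)/\chi(1)\big|^2=1/|y^G| ,
\end{equation}
which is the fixed point ratio of $y$ acting on $G$ by conjugation. If $y$ has order $d>1$, a computation in the regular representation gives
\begin{equation}\label{mean}
\EE\,\ell[y]=\frac1d\sum_{j=0}^{d-1}\ell(j/d)\ \ge\ \frac29 .
\end{equation}

Let $\mu_\chi$ be the smaller of the multiplicities of $\chi$ and $\bar\chi$ in $W(\ux)$, and set $\lambda=\mu_\chi/\chi(1)$. By Fact~\ref{CW}, we have $0\le\lambda\le r$. A self-dual constituent of multiplicity $\mu$ contributes $\mu(\mu\pm1)/2$ to $N(\ux)$. A pair of dual constituents contributes the product of their multiplicities. Hence $N(\ux)\ge\frac12\sum_\chi\mu_\chi(\mu_\chi-1)$, that is,
\begin{equation}\label{Nlower}
N(\ux)/|G|\ \ge\ \tfrac12\,\EE\big(\lambda^2-\lambda/\chi(1)\big).
\end{equation}

Suppose the theorem is false. Then there is a sequence of pairs $(G,\ux)$ with $N(\ux)<\delta|G|$, along which the least index of an abelian subgroup of $G$ tends to infinity. All limits below refer to this sequence, and we pass to subsequences freely.

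\begin{stp}
We may assume that $r$ is constant.
\end{stp}

\pf
Fact~\ref{CW} gives $\lambda\ge-1+\sum\ell[x_i]$, so $\EE\lambda\ge2r/9-1$ by (\ref{mean}). If $r\ge10$, then (\ref{Nlower}) and convexity give $N(\ux)/|G|\ge\frac12\cdot\frac{11}9\cdot\frac29>\delta$. So $r\le9$.
\eop

Let $\Phi=\langle\xi_1,\dots,\xi_r\mid\xi_1\cdots\xi_r=1\rangle$, mapped onto $G$ by $\xi_i\mapsto x_i$. By a diagonal argument, we may assume that for each $w\in\Phi$ the size of the conjugacy class of its image is bounded or tends to infinity. The elements $w$ for which it is bounded form a normal subgroup $F$ of $\Phi$. Let $e_i\le\infty$ be the order of $\xi_i$ in $\Phi/F$, and set $A(\ue)=\sum(1-1/e_i)$.

\begin{stp}\label{infinite}
The group $\Phi/F$ is infinite, $A(\ue)\ge2$, and $\chi(1)\to\infty$ in probability.
\end{stp}

\pf
Suppose $F$ has finite index. Then $F$ is finitely generated, so both its image in $G$ and the centralizer of that image have bounded index. Their intersection is abelian, a contradiction.

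If $A(\ue)<2$, then $\Phi/F$ is a quotient of a finite cyclic group, a finite dihedral group, $A_4$, $S_4$ or $A_5$. So $A(\ue)\ge2$.

Finally, take $w_1,\dots,w_s$ in distinct cosets of $F$. By (\ref{ratio}), the Gram matrix $\big(\chi(w_j^{-1}w_l)/\chi(1)\big)$ tends in probability to the identity. When it is invertible, the $w_j$ act by linearly independent matrices, so $\chi(1)^2\ge s$. Since $s$ is arbitrary, the last statement follows.
\eop

\begin{stp}\label{transineq}
We have
$$\lambda\ \ge\ \frac{A(\ue)-2}2+\sum_{e_i<\infty}\frac1{e_i}\,\ell[x_i^{e_i}]-o(1),$$
where $o(1)$ denotes a random variable that tends to $0$ in mean.
\end{stp}

\pf
Suppose $e=e_i$ is finite. For a continuous function $u$, set $\bar u(t)=\frac1e\sum_{j=0}^{e-1}u(t+j/e)$. Then $u[x_i]=\bar u[x_i]+o(1)$. Indeed, (\ref{ratio}) gives this for trigonometric polynomials, because $\xi_i^k\notin F$ when $e\nmid k$. The general case follows by uniform approximation.

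Take $u(t)=\min\big(t,(2e-1)(1-t)\big)$ for $0\le t\le1$. Summing over a coset of $\frac1e\mathbb Z$ gives
$$\bar u(t)=\frac12\Big(1-\frac1e\Big)+\frac{\ell(et)}e .$$
Since $u(t)\le t$, we obtain
$$\frac{\age_\chi(x_i)}{\chi(1)}\ \ge\ \frac12\Big(1-\frac1e\Big)+\frac1e\,\ell[x_i^e]-o(1).$$

If $e_i=\infty$, then $u[x_i]=\int_0^1u+o(1)$ for every continuous $u$. Taking $u(t)=\min(t,L(1-t))$ with $L$ arbitrarily large gives $\age_\chi(x_i)/\chi(1)\ge\frac12-o(1)$.

Since $\ell$ is even, the same bounds hold for $\bar\chi$. Now apply Fact~\ref{CW}.
\eop

\begin{stp}
Conclusion.
\end{stp}

If $A(\ue)>2$, then $A(\ue)-2\ge1/42$, and Step~\ref{transineq} gives $\liminf\EE\lambda\ge1/84$.

Suppose $A(\ue)=2$. Then every finite $e_i$ is at most $6$. Also, the quotient of $\Phi$ by the relations $\xi_i^{e_i}=1$, for $e_i$ finite, has an abelian subgroup of index at most $6$. So $G$ is eventually not an image of this quotient, and $x_i^{e_i}\ne1$ for some $i$ with $e_i$ finite. Step~\ref{transineq} and (\ref{mean}) give $\liminf\EE\lambda\ge\frac16\cdot\frac29>1/84$.

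In both cases $\liminf\EE\lambda^2\ge1/84^2$. Moreover $\EE(\lambda/\chi(1))\to0$ by Step~\ref{infinite}, since $\lambda\le r$. Now (\ref{Nlower}) gives
$$\liminf N(\ux)/|G|\ \ge\ \frac1{2\cdot84^2}\ >\ \delta ,$$
a contradiction. This proves Theorem~\ref{growth}.

\begin{thebibliography}{FGM}

\bibitem[CGP]{CGP} D.~Conti, A.~Ghigi and R.~Pignatelli, Some evidence for the Coleman--Oort conjecture, {\em Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat.} 116 (2022), Paper 50.

\bibitem[CW]{CW} C.~Chevalley and A.~Weil, \"Uber das Verhalten der Integrale 1.~Gattung bei Automorphismen des Funktionenk\"orpers, {\em Abh. Math. Sem. Univ. Hamburg} 10 (1934), 358--361.

\bibitem[dJN]{dJN} A.~J.~de Jong and R.~Noot, Jacobians with complex multiplication, in {\em Arithmetic Algebraic Geometry (Texel, 1989)}, Birkh\"auser, 1991, 177--192.

\bibitem[dJZ]{dJZ} A.~J.~de Jong and S.-W.~Zhang, Generic abelian varieties with real multiplication are not Jacobians, in {\em Diophantine Geometry}, Edizioni della Normale, Pisa, 2007, 165--172.

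\bibitem[EK]{EK} C.~J.~Earle and I.~Kra, On isometries between Teichm\"uller spaces, {\em Duke Math. J.} 41 (1974), 583--591.

\bibitem[FGM]{FGM} D.~Frohardt, R.~Guralnick and K.~Magaard, Primitive monodromy groups of genus at most two, {\em J. Algebra} 417 (2014), 234--274.

\bibitem[FGP]{FGP} P.~Frediani, A.~Ghigi and M.~Penegini, Shimura varieties in the Torelli locus via Galois coverings, {\em Int. Math. Res. Not.} (2015), 10595--10623.

\bibitem[FGS]{FGS} P.~Frediani, A.~Ghigi and I.~Spelta, Infinitely many Shimura varieties in the Jacobian locus for $g\le4$, {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} 22 (2021), 1597--1619.

\bibitem[FK]{FK} H.~M.~Farkas and I.~Kra, {\em Riemann Surfaces}, second edition, Springer, 1992.

\bibitem[FM]{FM} D.~Frohardt and K.~Magaard, Composition factors of monodromy groups, {\em Ann. of Math.} 154 (2001), 327--345.

\bibitem[FPP]{FPP} P.~Frediani, M.~Penegini and P.~Porru, Shimura varieties in the Torelli locus via Galois coverings of elliptic curves, {\em Geom. Dedicata} 181 (2016), 177--192.

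\bibitem[GT]{GT} R.~Guralnick and J.~Thompson, Finite groups of genus zero, {\em J. Algebra} 131 (1990), 303--341.

\bibitem[Ha]{Ha} R.~Hain, Locally symmetric families of curves and Jacobians, in {\em Moduli of Curves and Abelian Varieties}, Vieweg, 1999, 91--108.

\bibitem[M\"o]{Moe} M.~M\"oller, Shimura and Teichm\"uller curves, {\em J. Mod. Dyn.} 5 (2011), 1--32.

\bibitem[Mo]{Mo} B.~Moonen, Special subvarieties arising from families of cyclic covers of the projective line, {\em Doc. Math.} 15 (2010), 793--819.

\bibitem[MO]{MO} B.~Moonen and F.~Oort, The Torelli locus and special subvarieties, in {\em Handbook of Moduli, Vol.~II}, International Press, 2013, 549--594.

\bibitem[MZ]{MZ} A.~Mohajer and K.~Zuo, On Shimura subvarieties generated by families of abelian covers of $\PP$, {\em J. Pure Appl. Algebra} 222 (2018), 931--949.

\bibitem[Ro]{Ro} J.~C.~Rohde, {\em Cyclic Coverings, Calabi--Yau Manifolds and Complex Multiplication}, Lecture Notes in Math. 1975, Springer, 2009.

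\bibitem[Sc]{Sc} L.~L.~Scott, Matrices and cohomology, {\em Ann. of Math.} 105 (1977), 473--492.

\bibitem[St]{St} M.~Streit, Period matrices and representation theory, {\em Abh. Math. Sem. Univ. Hamburg} 71 (2001), 279--290.

\end{thebibliography}

\end{document}
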